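\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newenvironment{pf}{\noindent{\it Proof.}}{\hfill$\Box$\par}
\newcommand{\head}[1]{\medskip\noindent{\bf #1.}\:}

\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\K}{{\mathbb K}}
\newcommand{\vK}{\check{\mathbb K}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cE}{{\cal E}}
\newcommand{\End}{{\rm End}}
\newcommand{\id}{{\rm id}}
\newcommand{\del}{\partial}
\newcommand{\io}{\iota}
\newcommand{\vd}{\check d}
\newcommand{\vh}{\check h}
\newcommand{\vk}{\check k}
\newcommand{\vl}{\check l}
\newcommand{\vm}{\check m}
\newcommand{\vn}{\check n}
\newcommand{\vw}{\check w}
\newcommand{\vx}{\check x}
\newcommand{\vz}{\check z}
\newcommand{\vT}{\check T}
\newcommand{\ta}{\tilde a}
\newcommand{\tb}{\tilde b}
\newcommand{\tc}{\tilde c}
\newcommand{\pau}[1]{[\![#1]\!]}
\newcommand{\vs}[1]{\langle #1\rangle}

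\title{The State-Field Correspondence of an OPE-Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Preface}

This note gives a short proof of Rosellen's theorem that the fields of an
OPE-algebra, multiplied by means of their operator product expansions, form an
OPE-algebra isomorphic to the space of states. The proof does without Dong's
lemma, and therefore also without Rosellen's hypothesis of multiple locality.
It assumes no result about OPE-algebras or vertex algebras. Sources are
discussed in Appendix \ref{S:biblio}.

\head{Terminology}
Vector spaces are super vector spaces over a field $\K$ of characteristic zero.
The parity of a homogeneous element $a$ is $\ta$, and supersigns are powers of
$\zeta:=-1$. Elements that occur in a supersign are taken to be homogeneous.

\head{Notation}
A check marks a pair: $\vz=(z,\bar z)$ is a pair of independent variables,
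$\vn=(n,\bar n)\in\K^2$, and $\vT=(T,\bar T)$. We put
$\vz^{\vn}:=z^n\bar z^{\bar n}$ and $e^{\vw\vT}:=e^{wT+\bar w\bar T}$, and in
exponents $1$ means $(1,1)$. The operator $\del_{\vz}^{(\vn)}$ is
$\del_z^n\del_{\bar z}^{\bar n}/(n!\,\bar n!)$ if $\vn\in\N^2$, where
$0\in\N$, and is zero otherwise. Let $\vK$ be the group of $\vn\in\K^2$ with
$n-\bar n\in\Z$. For $\vn\in\vK$ we put $(-1)^{\vn}:=(-1)^{n-\bar n}$.

\section{Introduction}
\label{S:intro}

{\bf Summary.}\:
Section \ref{SS:overview} compares our argument with the earlier one.
Section \ref{SS:def} contains the definitions and section \ref{SS:thm} the
statement of the theorem.

\subsection{Overview}
\label{SS:overview}

Kapustin and Orlov extended the notion of a vertex algebra to fields that
involve non-integral powers of both $z$ and $\bar z$. In his thesis Rosellen
named these objects OPE-algebras and defined products
$a(\vz)_{(\vn)}b(\vz)$ of their fields. The first of the three main results of
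the thesis, and the subject of this note, is the identity
$$
Y(a_{(\vn)}b,\vz)\;=\;a(\vz)_{(\vn)}b(\vz).
$$
His proof shows that the numerators of an OPE are creative, that
$a(\vz)_{(\vn)}b(\vz)$ is strongly creative and creates the state
$a_{(\vn)}b$, and that it is local to every field of the algebra. Goddard's
uniqueness theorem then gives the identity. The locality step is Dong's lemma.
It concerns products of three fields, and for it Rosellen assumes multiple
locality, an analogue of the locality axiom for arbitrary finite families of
fields.

We use none of these steps. We follow instead the familiar pattern
$$
a(bc)\;=\;a(cb)\;=\;c(ab)\;=\;(ab)c,
$$
in which the outer equalities are skew-symmetry and the middle one is locality.
The middle one holds only after the powers of $\vx+\vw$ have been re-expanded
as powers of $\vw+\vx$. Now $a(\vx+\vw)b(\vw)c$ can be written in terms of such
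powers in two ways, using either the OPE of $a$ and $b$ or the OPE of $a$ and
$c$. Re-expanding the first expression gives the products of fields, and
re-expanding the second gives the fields of the products. So it is enough to
know that re-expansion is a well-defined operation on series. This is our only
lemma. Skew-symmetry follows from it as well.

\subsection{OPE-Algebras}
\label{SS:def}

We recall the notions of a field and of an {\it OPE-algebra}.

\medskip

A {\bf distribution} with values in a vector space $V$ is a formal sum
$\sum_{\vn\in\K^2}v_{\vn}\vz^{\vn}$ with $v_{\vn}\in V$. Distributions form a
space $V\{\vz\}$. A {\bf vertex series} is a finite sum of terms
$\vz^{\vk}q(\vz)$, where $\vk\in\K^2$ and $q(\vz)\in V\pau{\vz}$ is a power
series. Vertex series form a subspace $V\vs{\vz}$. The spaces $V\{\vz,\vw\}$
and $V\vs{\vz,\vw}$ are defined likewise, the latter by terms
$\vz^{\vk}\vw^{\vl}q(\vz,\vw)$. In a vertex series one may set $\vz=\vw$. An
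$\End(V)$-valued distribution is a {\bf field} if it maps every vector of $V$
to a vertex series.

For $\vh\in\K^2$ we put
$(\vz\pm\vw)^{\vh}:=e^{\pm\vw\del_{\vz}}\vz^{\vh}$. Thus binomials are always
expanded in non-negative integral powers of the second summand. For
$\vh\in\vK$ we put $(\vz-\vw)_{w>z}^{\vh}:=(-1)^{\vh}(\vw-\vz)^{\vh}$.

\head{Definition}
An {\bf OPE-algebra} consists of a vector space $V$, an even vector $1$, and a
graded subspace $\cF\subset\End(V)\{\vz\}$, subject to the following axioms.
\begin{enumerate}
\item[({\it i})]
There are even operators $T$ and $\bar T$ that annihilate $1$ and satisfy
$[T,a(\vz)]=\del_z a(\vz)$ and $[\bar T,a(\vz)]=\del_{\bar z}a(\vz)$ for all
$a(\vz)\in\cF$.
\item[({\it ii})]
For all $a(\vz)\in\cF$ we have $a(\vz)1\in V\pau{\vz}$, and the map
$s_1:\cF\to V$, $a(\vz)\mapsto a(\vz)1|_{\vz=0}$, is onto.
\item[({\it iii})]
Homogeneous $a(\vz),b(\vz)\in\cF$ are {\bf mutually local}: for finitely many
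fields $p^i(\vz,\vw)$ and exponents $\vh_i\in\vK$ we have
\begin{align}
\label{E:ope}
a(\vz)b(\vw)\;&=\;\sum_i\,(\vz-\vw)^{-\vh_i}\,p^i(\vz,\vw),\\
\label{E:ope2}
\zeta^{\ta\tb}\,b(\vw)a(\vz)\;&=\;
\sum_i\,(\vz-\vw)_{w>z}^{-\vh_i}\,p^i(\vz,\vw).
\end{align}
\end{enumerate}

\subsection{The Operator Algebra}
\label{SS:thm}

We recall the {\it products of fields} and state the theorem.

\medskip

An {\bf OPE} of two $\End(V)$-valued distributions $a(\vz)$ and $b(\vz)$ is an
identity \eqref{E:ope} with fields $p^i(\vz,\vw)$ and with {\bf pole orders}
$\vh_i\in\K^2$. Given an OPE and $\vn\in\K^2$, the {\bf $\vn$-th product} is
the field
\begin{equation}
\label{E:prod}
a(\vw)_{(\vn)}b(\vw)\;:=\;
\sum_i\,\del_{\vz}^{(\vh_i-1-\vn)}p^i(\vz,\vw)|_{\vz=\vw}.
\end{equation}
We shall see in section \ref{SS:prod} that it is the same for every OPE of
$a(\vz)$ and $b(\vz)$.

\head{Theorem}{\it
Let $(V,1,\cF)$ be an OPE-algebra.
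\begin{enumerate}
\item[{\rm({\it i})}]
The elements of $\cF$ are fields and $s_1:\cF\to V$ is bijective. Its inverse,
the state-field correspondence
$a\mapsto Y(a,\vz)=a(\vz)=\sum_{\vn}a_{(\vn)}\vz^{-\vn-1}$, maps $1$ to
$\id_V$.
\item[{\rm({\it ii})}]
For all $a,b\in V$ and $\vn\in\K^2$ we have
$Y(a_{(\vn)}b,\vz)=a(\vz)_{(\vn)}b(\vz)$.
\end{enumerate}
Hence $\cF$ is closed under the products \eqref{E:prod}, with these products
it is an OPE-algebra with identity $\id_V$, and $Y:V\to\cF$ is an isomorphism
of OPE-algebras.}

\medskip

Here an isomorphism is a linear bijection that preserves the identity and all
$\vn$-th products. So the last sentence follows from ({\it i}) and ({\it ii})
by transport of structure.

\section{Re-Expansion}
\label{S:reexp}

{\bf Summary.}\:
In section \ref{SS:iota} we construct the re-expansion map $\io$. In sections
\ref{SS:prod} and \ref{SS:loc} we express the products of fields and locality
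by means of $\io$.

\head{Conventions}
In this section $V$ is any vector space. We calculate in $V\{\vx\}\vs{\vw}$,
the space of vertex series in $\vw$ with coefficients in $V\{\vx\}$.
Multiplication by $(\vx\pm\vw)^{\vk}$ is an automorphism of this space. So is
the substitution $f(\vx,\vw)\mapsto f(\vx+\vw,\vw):=
e^{\vw\del_{\vx}}f(\vx,\vw)$. This substitution respects products and takes
$(\vx-\vw)^{\vk}$ to $\vx^{\vk}$.

\subsection{The Re-Expansion Map}
\label{SS:iota}

We prove that replacing $(\vx+\vw)^{\vk}$ by $(\vw+\vx)^{\vk}$ preserves
linear relations whose coefficients are vertex series.

\head{Lemma}{\it
Let $p_1,\dots,p_r\in V\vs{\vx,\vw}$ and $\vk_1,\dots,\vk_r\in\K^2$. If
$\sum_j(\vx+\vw)^{\vk_j}p_j=0$ then $\sum_j(\vw+\vx)^{\vk_j}p_j=0$.}

\medskip

\begin{pf}
For $\vn\in\N^2$, the series $(\vx+\vw)^{\vn}$ and $(\vw+\vx)^{\vn}$ are the
same polynomial. We can therefore merge, in both sums at once, the terms whose
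exponents are congruent modulo $\Z^2$. So let the $\vk_j$ be pairwise
incongruent. We show that every $p_j$ is zero.

Give the monomial $\vx^{\vm}\vw^{\vn}$ the degree
$(\vm+\vn,\,\vn+\Z^2)\in\K^2\times(\K^2/\Z^2)$. Then $(\vx+\vw)^{\vk}$ is
homogeneous of degree $(\vk,\Z^2)$, and a vertex series contains only finitely
many monomials of each degree. Fix a degree $(\vd,C)$ and let $q_j$ be the
component of $p_j$ of degree $(\vd-\vk_j,C)$. Then
$$
\sum_j\,(\vx+\vw)^{\vk_j}q_j\;=\;0 .
$$
Each $q_j$ is a finite sum with $\vw$-exponents in the coset $C$. After
multiplying the relation by a power of $\vw$, we may assume that the $q_j$ are
polynomials in $w$ and $\bar w$. Insert $w=(x+w)-x$ and
$\bar w=(\bar x+\bar w)-\bar x$. The $j$-th summand becomes a finite sum of
terms
$$
v\,\vx^{\vm}(\vx+\vw)^{\vk},\qquad v\in V,\quad \vk\in\vk_j+\N^2 .
$$
Such a term lies in the joint eigenspace of $(x+w)\del_w$ and
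$(\bar x+\bar w)\del_{\bar w}$ for the pair of eigenvalues $\vk$. The sets
$\vk_j+\N^2$ are disjoint, so each summand $(\vx+\vw)^{\vk_j}q_j$ vanishes by
itself. Thus $q_j=0$. As the degree was arbitrary, $p_j=0$.
\end{pf}

\medskip

Let $\cE$ be the span of the series $(\vx+\vw)^{\vk}p$ with $\vk\in\K^2$ and
$p\in V\vs{\vx,\vw}$. By the Lemma there is a linear map
$$
\io:\;\cE\;\to\;V\vs{\vw}\vs{\vx},\qquad
(\vx+\vw)^{\vk}p\;\mapsto\;(\vw+\vx)^{\vk}p,
$$
which we call {\bf re-expansion}. It commutes with multiplication by monomials
and by elements of $\End(V)\pau{\vw}$, because these operations can be absorbed
into $p$.

For a vertex series $p(\vz,\vw)$ put
$p(\vw+\vx,\vw):=e^{\vx\del_{\vz}}p(\vz,\vw)|_{\vz=\vw}$. Then
$p(\vx+\vw,\vw)$ lies in $\cE$ and
\begin{equation}
\label{E:shift}
\io\,p(\vx+\vw,\vw)\;=\;p(\vw+\vx,\vw).
\end{equation}
Indeed, by linearity let $p=\vz^{\vk}\vw^{\vl}q(\vz,\vw)$ with a power series
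$q$. The two substitutions take $\vw^{\vl}q$ to the same vertex series, and
they take $\vz^{\vk}$ to $(\vx+\vw)^{\vk}$ and $(\vw+\vx)^{\vk}$, respectively.

\subsection{Products of Fields}
\label{SS:prod}

We obtain the generating series of the $\vn$-th products by re-expansion.

\head{Proposition}{\it
If $a(\vz)$ and $b(\vz)$ have an OPE and $c\in V$, then $a(\vx+\vw)b(\vw)c$
lies in $\cE$ and
$$
\io\big(a(\vx+\vw)b(\vw)c\big)\;=\;
\sum_{\vn\in\K^2}\big(a(\vw)_{(\vn)}b(\vw)\big)c\;\,\vx^{-\vn-1}.
$$
In particular, the products do not depend on the OPE used to define them.}

\medskip

\begin{pf}
Substituting $\vx+\vw$ for $\vz$ in \eqref{E:ope} gives
\begin{equation}
\label{E:shifted ope}
a(\vx+\vw)b(\vw)c\;=\;\sum_i\,\vx^{-\vh_i}\,p^i(\vx+\vw,\vw)c .
\end{equation}
By \eqref{E:shift} the re-expansion is
$\sum_i\vx^{-\vh_i}e^{\vx\del_{\vz}}p^i(\vz,\vw)c\,|_{\vz=\vw}$. Its
coefficient of $\vx^{-\vn-1}$ is \eqref{E:prod} applied to $c$.
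\end{pf}

\subsection{Locality}
\label{SS:loc}

We show that, after a change of sign, re-expansion interchanges two mutually
local distributions.

\medskip

For a distribution $f(\vw)$, define $f(-\vw)$ by multiplying the coefficient of
$\vw^{\vn}$ by $(-1)^{\vn}$ if $\vn\in\vK$ and by zero otherwise. This
operation preserves vertex series. Because $\vK$ is a group, we have
$(gf)(-\vw)=g(-\vw)f(-\vw)$ whenever all $\vw$-exponents of $g$ lie in $\vK$.

\head{Proposition}{\it
If $a(\vz)$ and $b(\vz)$ are mutually local and $c\in V$, then
$a(\vx)b(-\vw)c$ lies in $\cE$ and
$$
\io\big(a(\vx)b(-\vw)c\big)\;=\;\zeta^{\ta\tb}\,b(-\vw)a(\vx)c .
$$}

\begin{pf}
Write $\vx$ for $\vz$ in \eqref{E:ope} and \eqref{E:ope2}, apply both to $c$,
and replace $\vw$ by $-\vw$. Since $\vh_i\in\vK$, the right-hand sides become
$$
\sum_i\,(\vx+\vw)^{-\vh_i}\,p^i(\vx,-\vw)c
\qquad\text{and}\qquad
\sum_i\,(\vw+\vx)^{-\vh_i}\,p^i(\vx,-\vw)c .
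$$
The second is the re-expansion of the first.
\end{pf}

\section{The State-Field Correspondence}
\label{S:sfc}

{\bf Summary.}\:
Sections \ref{SS:skew} and \ref{SS:assoc} prove parts ({\it i}) and
({\it ii}) of the Theorem. In section \ref{SS:dual} we add that locality
implies duality.

\head{Conventions}
From now on $(V,1,\cF)$ is an OPE-algebra. For $a(\vz)\in\cF$ we denote the
state $s_1(a(\vz))$ by $a$.

\subsection{Skew-Symmetry}
\label{SS:skew}

We prove {\it skew-symmetry} by applying locality to the vector $1$, and we
deduce part ({\it i}) of the Theorem.

\medskip

By axiom ({\it i}), the operators $T$ and $\bar T$ act on the power series
$a(\vz)1$ as $\del_z$ and $\del_{\bar z}$. Setting $\vz=0$ gives
$T\bar Ta=\bar TTa$, so $T$ and $\bar T$ commute on $V=s_1(\cF)$. Taylor's
formula and axiom ({\it i}) now yield
\begin{equation}
\label{E:transl}
a(\vz)1\;=\;e^{\vz\vT}a,\qquad
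e^{\vw\vT}a(\vx)\,e^{-\vw\vT}\;=\;a(\vx+\vw).
\end{equation}

\head{Proposition}{\it
The elements of $\cF$ are fields, and homogeneous $a(\vz),b(\vz)\in\cF$ satisfy
\begin{equation}
\label{E:skew}
a(\vw)b\;=\;\zeta^{\ta\tb}\,e^{\vw\vT}\,b(-\vw)a .
\end{equation}}

\begin{pf}
The series $a(\vz)b$ is the coefficient of $\vw^0$ in
$a(\vz)b(\vw)1=\sum_i(\vz-\vw)^{-\vh_i}p^i(\vz,\vw)1$. Since $p^i(\vz,\vw)1$ is
a vertex series, only finitely many terms of each binomial series contribute to
this coefficient. Thus $a(\vz)b$ is a vertex series. The states $b$ span $V$,
so $a(\vz)$ is a field.

From \eqref{E:transl} we get
$$
a(\vx)b(-\vw)1\;=\;a(\vx)\,e^{-\vw\vT}b\;=\;e^{-\vw\vT}a(\vx+\vw)b .
$$
Apply $\io$, using Proposition \ref{SS:loc} on the left and \eqref{E:shift} for
the vertex series $a(\vz)b$ on the right:
$$
\zeta^{\ta\tb}\,b(-\vw)a(\vx)1\;=\;e^{-\vw\vT}a(\vw+\vx)b .
$$
Both sides are power series in $\vx$. Setting $\vx=0$ gives \eqref{E:skew}.
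\end{pf}

\medskip

If $a=0$, then \eqref{E:skew} shows that $a(\vw)b=0$ for all $b$. Hence the
even map $s_1$ is injective, and $Y:=s_1^{-1}$ exists. For $a=1$, equations
\eqref{E:skew} and \eqref{E:transl} give
$Y(1,\vw)b=e^{\vw\vT}e^{-\vw\vT}b=b$. This proves part ({\it i}) of the
Theorem.

\subsection{The Fields of the Products}
\label{SS:assoc}

We prove part ({\it ii}) of the Theorem by re-expanding one series in two ways.

\medskip

Let $a,b,c$ be homogeneous states. By \eqref{E:skew} and \eqref{E:transl},
$$
a(\vx+\vw)b(\vw)c
\;=\;\zeta^{\tb\tc}\,a(\vx+\vw)\,e^{\vw\vT}c(-\vw)b
\;=\;\zeta^{\tb\tc}\,e^{\vw\vT}a(\vx)c(-\vw)b .
$$
Apply $\io$. We use Proposition \ref{SS:loc} for the pair $a(\vz),c(\vz)$, and
then \eqref{E:skew} for the states $a_{(\vn)}b$ and $c$:
\begin{equation}
\label{E:assoc}
\io\big(a(\vx+\vw)b(\vw)c\big)
\;=\;\zeta^{(\ta+\tb)\tc}\,e^{\vw\vT}c(-\vw)a(\vx)b
\;=\;\sum_{\vn\in\K^2}Y(a_{(\vn)}b,\vw)c\;\,\vx^{-\vn-1}.
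\end{equation}
By Proposition \ref{SS:prod}, the coefficient of $\vx^{-\vn-1}$ on the left is
$\big(a(\vw)_{(\vn)}b(\vw)\big)c$. Therefore
$Y(a_{(\vn)}b,\vw)=a(\vw)_{(\vn)}b(\vw)$, and by bilinearity this holds for all
$a$ and $b$. The Theorem is proved. \hfill$\Box$

\subsection{Duality}
\label{SS:dual}

We show that every OPE-algebra satisfies Rosellen's {\it duality}.

\head{Corollary}{\it
Let $\vh_1,\dots,\vh_r\in\vK$ be the pole orders of an OPE of $a(\vz)$ and
$b(\vz)$. For each state $c$ there are finitely many $\vk_j\in\vK$ and vertex
series $d^j(\vx,\vw)$, with $\vx$-exponents in $\bigcup_i(-\vh_i+\N^2)$, such
that
$$
a(\vx+\vw)b(\vw)c\;=\;\sum_j\,(\vx+\vw)^{-\vk_j}d^j(\vx,\vw),\qquad
Y(a(\vx)b,\vw)c\;=\;\sum_j\,(\vw+\vx)^{-\vk_j}d^j(\vx,\vw).
$$}

\begin{pf}
Write each $p^i(\vz,\vw)c$ as a finite sum of terms
$\vz^{-\vk}\vw^{\vl}q(\vz,\vw)$ with power series $q$. The $\vz$-exponents of
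$a(\vz)$ lie in $\vK$ by \eqref{E:skew}, and so do those of
$(\vz-\vw)^{-\vh_i}$. Hence \eqref{E:ope}, applied to $c$, remains true if we
omit the terms with $\vk\notin\vK$. Now \eqref{E:shifted ope} is the first
identity, with $d^j$ of the form $\vx^{-\vh_i}\vw^{\vl}q(\vx+\vw,\vw)$. The
second follows from it by \eqref{E:assoc}.
\end{pf}

\appendix
\section{Bibliographical Notes}
\label{S:biblio}

{\bf Section \ref{S:intro}.}\:
OPE-algebras go back to Kapustin and Orlov \cite{KO}, who prove part
({\it ii}) of the Theorem for holomorphic $a$ in their appendix B. The
definitions above are those of Rosellen \cite{R1}, sections 1.3 and 1.5. They
also cover his formulation in terms of $Y$, Definition 3.2.1, by taking
$\cF=Y(V)$. For multiply local OPE-algebras the Theorem is \cite{R1}, section
1.5 and Proposition 3.2.1\,({\it v}). It reappears, with the same hypothesis
and the same method of proof, as the Theorem in section 4 of \cite{R2}. We know
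of no earlier statement without that hypothesis.

The other two main results of \cite{R1} compare systems of axioms. They are
neither used nor reproved here. We also make no claim about Dong's lemma for
local fields that do not already belong to an OPE-algebra.

\medskip

{\bf Section \ref{S:reexp}.}\:
The linear independence shown in the proof of Lemma \ref{SS:iota} is due to
Kapustin and Orlov \cite{KO}, Lemma B.1, and the earlier proof of the Theorem
rests on it too. The eigenvector argument is adapted from \cite{R1}, section
2.5.3. For vertex algebras it is standard to regard products and iterates as
different expansions of one element; see \cite{FHL} and \cite{F}, section 2.6.

\medskip

{\bf Section \ref{S:sfc}.}\:
The injectivity of $s_1$ is a form of Goddard's uniqueness theorem \cite{G},
proved for OPE-algebras in \cite{KO}. Skew-symmetry for OPE-algebras is due to
Rosellen \cite{R1}, Proposition 3.1.1, who derives it from properties of the
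products of fields. The route from locality through skew-symmetry to
associativity is that of Li \cite{L} for vertex algebras. Analogues are given
by Bakalov and Kac \cite{BK} for generalized vertex algebras and by Moriwaki
\cite{M}, section 4, for graded full vertex algebras, where correlation
functions are real analytic.

The closest earlier argument is in \cite{R2}, section 6. There Rosellen carries
out the calculation behind \eqref{E:assoc} for OPE-algebras and obtains what he
calls duality in the direct channel. What we add is the comparison of this
calculation with the OPE of $a$ and $b$ through the single map $\io$. That
comparison replaces Dong's lemma.

Corollary \ref{SS:dual} is duality in the sense of \cite{R1}, Definition 3.1.3.
Whether it follows from locality is left open in \cite{R1}, section 1.8. In
\cite{R2} it is called duality in the exchange channel and is obtained for
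uniformly local OPE-algebras.

\end{document}
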